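# The number of partial Hadamard matrices up to the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the asymptotic number of $n\times t$ sign matrices with orthogonal rows for all $n\le c\,t/\log t$, with relative error $O(n^2/t^2)$. Asymptotics were previously known only for $n=O(t^{1/3})$. The range is optimal for our formula up to the value of $c$.

## 1. Introduction

A *partial Hadamard matrix* is a $\pm1$ matrix with pairwise orthogonal rows. Let $N_{n,t}$ be the number of such matrices of size $n\times t$. Throughout, $4\mid t$, which is necessary when $n\ge3$. The Hadamard conjecture asserts that $N_{t,t}>0$.

De Launey and Levin [2] proved that, for fixed $n$,
$$N_{n,t}\sim 2^{nt+(n-1)^2}(2\pi t)^{-n(n-1)/4}.$$
Their proof works when $t/n^{12}\to\infty$. Canfield extended this to $t/n^4\to\infty$ (unpublished; see [1]). The best previous result I know is due to Davis [1], who reached $t/n^3\to\infty$ and found the first correction for $t\ge Cn^3$. He leaves the asymptotics for $t=n^a$, $a<3$, open. The following theorem covers every $a>1$.

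Put
$$R_k=\Big(\frac2t\Big)^{k/2}\frac{\Gamma(t/2)}{\Gamma((t-k)/2)}\exp\Big(\frac{k}{2(t-k)}\Big),\qquad 
\widehat N_{n,t}=\frac{2^{nt+(n-1)^2}}{(2\pi t)^{n(n-1)/4}}\prod_{k=1}^{n-1}R_k .$$

**Theorem 1.** *There is an absolute constant $c_0>0$ such that, uniformly for $2\le n\le c_0t/\log t$,*
$$N_{n,t}=\big(1+O(n^2/t^2)\big)\,\widehat N_{n,t}.$$
*In contrast, if $5t/\log_2t\le n\le t/3$, then $N_{n,t}/\widehat N_{n,t}\to\infty$ as $t\to\infty$.*

The second statement is quick. In that range $R_k\le e^{1/4}$, so
$$\log_2\widehat N_{n,t}\le\big(\tfrac15-\tfrac14+o(1)\big)n^2\log_2t\to-\infty .$$
But $N_{n,t}\ge1$ for $n\le t/3$ and large $t$, by work of de Launey–Gordon and Graham–Shparlinski [2, Theorem A].

Stirling's formula gives $\sum_{k<n}\log R_k=-n(n-1)(2n-1)/(24t)+O(n^4/t^2)$. This agrees with Davis's correction and with the exact counts for $n=2,3$. For $n\ge3$, the theorem also counts binary orthogonal arrays of strength two with $t$ ordered runs and $n-1$ factors, of which there are $2^{-t}N_{n,t}$.

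**Method.** We add one row at a time. If $A$ has $k$ rows and columns $a_j$, the number of possible next rows is an integral of $\prod_j\cos\langle\theta,a_j\rangle$. Near the origin, this is the posterior of a generalized linear model with $k$ parameters and $t$ observations.

We follow the scheme that Panov and Spokoiny [7] used for the finite-sample Bernstein–von Mises theorem: bracket the log-likelihood between quadratics locally, dominate it elsewhere, and integrate out the nuisance parameter. Their bracket requires $k^3\ll t$. We bracket *after* integrating out the nuisance (Lemma 2), which for our symmetric model requires only $k\log t\le c_0t$. Sections 5 and 6 supply the domination for almost every $A$. Section 7 computes, in effect, the second difference of $\log N_{k,t}$ in $k$.

Lemma 2 uses a dynamical form of the Helffer–Sjöstrand representation. Section 4 is a version of the cavity method of spin glass theory. Row-by-row counting was used for upper bounds on Hadamard matrices in [2, 3], and for Latin rectangles by Godsil and McKay [4] and Li [6]. The factor $\exp(k/(2(t-k)))$ also occurs in Li's formula.

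## 2. Conventions

The constants $c,C$, and those implicit in $O$, $\lesssim$ and $\asymp$, are absolute. They do not depend on $c_0$, which is chosen last. Thus $t$ is large, and $\alpha$ always denotes a number with $\alpha\log t\le c_0$.

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm of a tensor. Error terms for vectors and tensors refer to these norms. Scalar functions and products of vectors act coordinatewise. Auxiliary symbols are local to each proof.

We use three standard facts (see [5, 8, 9]).

* **(F1)** Marginals of log-concave functions are log-concave.
* **(F2)** If $X$ has density $e^{-G}$ on a convex subset of an affine space and $\nabla^2G\succeq\frac12I$, then $\mathbb Ee^{s(F(X)-\mathbb EF(X))}\le e^{s^2}$ for every 1-Lipschitz $F$. In particular $\operatorname{Var}F(X)\le2$.
* **(F3)** A functional $F$ of Brownian motion with Cameron–Martin gradient $DF$ satisfies $\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\||DF|\|_{L^p}$ for $p\ge2$.

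If the coordinates in (F2) are $\sqrt\alpha$-Lipschitz and there are at most $t$ of them, then
$$\mathbb P(\|X-\mathbb EX\|_\infty>1/10)\le t^{-300}.\tag{1}$$

Call $\phi:\mathbb R\to\mathbb R$ *admissible* if it is smooth and even, $\phi(0)=0$, $\phi''\ge\phi''(0)=1$, and each derivative of order at least two is $O(1)$. Fix an admissible $\phi$ equal to $-\log\cos$ on $[-1,1]$. Put $\Phi(x)=\sum_l\phi(x_l)$.

## 3. Bracketing a marginal

Let $U\subset\mathbb R^m$, $m\le t$, be a subspace whose orthogonal projection $\Pi$ has diagonal entries at most $\alpha$. Thus $\|u\|_\infty\le\sqrt\alpha|u|$ on $U$. Define
$$\Psi(w)=-\log\int_Ue^{-\Phi(w+u)}du .$$
Let $\nu_w$ be the probability measure proportional to $e^{-\Phi}$ on $w+U$, and let $\mu(w)$ be its mean. Then $\Psi$ is even and $U$-invariant, and $\mu$ is odd. For $X\sim\nu_w$,
$$\nabla\Psi=\mathbb E\phi'(X),\qquad\nabla^2\Psi=\mathbb E\operatorname{diag}\phi''(X)-\operatorname{Cov}\phi'(X)\preceq CI .$$
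By (F1), $\Psi(w)-|(I-\Pi)w|^2/2$ is convex.

**Lemma 2.** *Let $\phi$ be any admissible function, and let $|a|\le1$, $h=\partial_a\mu(0)$ and $\varepsilon=\|h\|_\infty$. At $w=za$, $z\in\mathbb R$, the following hold with implied constants $Ce^{C|z|}$:*

1. $|\partial_a^3\mu|+|\partial_a^3\nabla\Psi|\lesssim\varepsilon^2$.
2. $|\partial_a^4\Psi|\lesssim\|h\|_4^4$ *and* $|\partial_a^6\Psi|\lesssim\varepsilon^4$.
3. $\|\partial_a\nabla^r\Psi\|_F\lesssim1$ *for* $1\le r\le7$, *and* $\|\partial_a^2\nabla^r\Psi\|_F\lesssim\varepsilon$ *for* $1\le r\le3$.

*Moreover $h-a\in U$ and $|h|\lesssim1$.*

**Proof.** *The dynamics.* On $w+U$ consider
$$dX=-\Pi\phi'(X)\,ds+\sqrt2\,\Pi\,dB,$$
with the same two-sided Brownian motion $B$ for all $w$. Solutions contract at rate at least 1. Starting from $w$ at a time tending to $-\infty$ gives a stationary, reversible solution with marginal $\nu_w$.

Let $R(s,s')=\Pi R(s,s')\Pi$ be the propagator of $\dot v=-\Pi(\phi''(X)v)$ on $U$. Its norm is at most $e^{-(s-s')}$, so its rows and columns have norm at most $\sqrt\alpha\,e^{-(s-s')}$. Put
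$$(\mathcal RN)(s)=\int_{-\infty}^sR(s,s')N(s')\,ds'.$$
For a $w$-derivative $\partial$ of order at least two, write $\partial[\phi'(X)]=\phi''(X)\partial X+N$. Here $N$ is a sum of products of at least two lower derivatives of $X$, with bounded coefficients. Differentiating the equation gives
$$\partial_aX=a-\mathcal R(\phi''(X)a),\qquad\partial X=-\mathcal RN.\tag{2}$$
The same formulas for finite starting times bound all derivatives deterministically and uniformly, which justifies differentiating the limit. The last assertion of the lemma follows from (2).

Write $X_r=\partial_a^rX$, and let $N_r$ be the corresponding $N$. Thus $|X_1|\lesssim1$, $N_2=\phi'''X_1^2$ and $N_3=\phi''''X_1^3+3\phi'''X_1X_2$.

*The first derivative.* Let $D$ denote differentiation in a unit Cameron–Martin direction. Then $|DX|\le1$ and $DX_1=-\mathcal R(\phi'''X_1\,DX)$. So the gradient of the coordinate $X_{1,l}(0)$ has norm at most
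$$C\int_{-\infty}^0\Big(\sum_iR_{li}(0,s)^2X_{1,i}(s)^2\Big)^{1/2}ds .$$
The matrix $(R_{li}(0,s)^2)$ has row and column sums at most $\alpha e^{2s}$. Hence its norm on $\ell^{p/2}$ is at most $\alpha e^{2s}$. By (F3), Minkowski's inequality and stationarity,
$$(\mathbb E\|X_1-\mathbb EX_1\|_p^p)^{1/p}\le C\sqrt{p\alpha}\,(\mathbb E\|X_1\|_p^p)^{1/p}.$$
Therefore
$$(\mathbb E\|X_1\|_p^p)^{1/p}\le2\|\mathbb EX_1\|_p\qquad(2\le p\le2\log t).\tag{3}$$
For $p\ge\log t$ we have $\|\cdot\|_p\asymp\|\cdot\|_\infty$. Thus
$$\Big|\frac d{dz}\mathbb EX_1\Big|=|\mathbb EX_2|\lesssim\mathbb E\|X_1\|_\infty\lesssim\|\mathbb EX_1\|_\infty.$$
Gronwall's inequality gives $\|\mathbb EX_1\|_p\le e^{C|z|}\|h\|_p$ for $2\le p\le\infty$.

From now on we suppress factors $e^{C|z|}$. Bounds on random variables are meant in $L^q$ for each fixed $q$ that is needed. We have $\|X_1\|_\infty\lesssim\varepsilon$, even in $L^{2\log t}$. Hence $|X_2|\lesssim\varepsilon$ and $|X_3|+|N_3|\lesssim\varepsilon^2$. This proves assertion 1.

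*The sixth derivative.* Since $\mathbb EX_2=0$ at $z=0$, assertion 1 gives $|\mathbb EX_2|\lesssim\varepsilon^2$. Also
$$DX_2=-\mathcal R\big(\phi'''X_2\,DX+\phi''''X_1^2\,DX+2\phi'''X_1\,DX_1\big)\in U .$$
Let $K$ be the $L^{\log t}$ norm of $\|X_2\|_\infty$. Applying (F3) to each coordinate gives $K\le O(\varepsilon^2)+C\sqrt{\alpha\log t}\,K$, where the last $C$ does not depend on $z$. So $K\lesssim\varepsilon^2$.

In each product in $N_4$ or $N_5$, estimate the highest derivative in $\ell^2$. The other factors are $X_1$ or $X_2$, and we estimate them in $\ell^\infty$. This gives $|X_r|+|N_r|\lesssim\varepsilon^{r-1}$ for $r=4,5$. Hence
$$\partial_a^6\Psi=\mathbb E\langle a,\phi''X_5+N_5\rangle=O(\varepsilon^4).$$

*The fourth derivative.* Define $\tilde X_1$ like $X_1$, but from the time-reversed path. It has the same one-time law as $X_1$, and satisfies $\frac d{ds}\tilde X_1=\Pi(\phi''\tilde X_1)$ and $\tilde X_1-a\in U$. Since $X_3\in U$,
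$$\frac d{ds}\langle\tilde X_1,X_3\rangle=\langle(I-\Pi)a,\phi''X_3+N_3\rangle-\langle\tilde X_1,N_3\rangle .$$
Take expectations, and use stationarity and $\nabla\Psi\perp U$. We get $\partial_a^4\Psi=\mathbb E\langle\tilde X_1,N_3\rangle$. Since $\mathbb E|X_2|^2\lesssim\mathbb E\|X_1\|_4^4$, Hölder's inequality and (3) bound this by $O(\|h\|_4^4)$. This proves assertion 2.

*Tensor bounds.* View $\nabla^r\partial_a^iX$ as a matrix with one row for each coordinate of $X$. The products in $N$ are then row-wise tensor products. The operator norm of such a product is at most the operator norm of any one factor times the largest row norms of the others, by Schur's inequality for Hadamard products. The same holds for the Frobenius norm. Row norms are bounded by operator norms.

Induction on $r$ in (2) now gives, in turn:

* For $i=0$ and $r\ge1$, the operator norm is $O(1)$.
* For $i=1$, the Frobenius norm is $O(1)$ and the rows are $O(\varepsilon)$. For the row bound when $r\ge1$, note that each product has one factor with rows $O(\varepsilon)$ and at least one with operator norm $O(1)$.
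* For $i=2$, the Frobenius norm is $O(\varepsilon)$. Each product has either one factor with $i=2$ or two factors with $i=1$.

The same bounds hold for the derivatives of $\phi'(X)$, which proves assertion 3. ∎

## 4. The main term

Let $A$ be a $k\times t$ partial Hadamard matrix with row space $V$. Put
$$\alpha=k/t,\quad\sigma=\frac1{1-\alpha},\quad P=A^\top A/t,\quad Q=I-P,\quad q_j=Qe_j .$$
Then $P$ projects onto $V$, and $P_{jj}=\sum_lP_{jl}^2=\alpha$. Take $U=V$ in Section 3 and define
$$M_A=e^{-\Psi(0)},\qquad\Sigma=\nabla^2\Psi(0),\qquad Y=\Sigma-\sigma Q,\qquad T=\nabla^4\Psi(0),$$
$$S=\sum_{j\ne l}P_{jl}^4,\qquad S_*=\sum_j\max_{l\ne j}P_{jl}^4 .$$
Note that $c^k\le M_A\le C^k$. Call $A$ *flat* if $|P_{jl}|\le t^{-1/2}$ for all $j\ne l$. In that case $S\le1$ and $S_*\le1/t$.

**Proposition 3.**

(a) *$\log M_A=\mathfrak m_k+O(S)$, where $\mathfrak m_k$ depends only on $k$ and $t$.*

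(b) *$Y_{jj}=O(t^{-100})$ and $\|Y\|_F\lesssim\sqrt{S_*}+t^{-99}$.*

(c) *If $A$ is flat, then $T$ is within distance $O(1)$ of $\operatorname{span}\{q_j^{\otimes4}\}$. Also $|\partial_a\mu(0)-a|\lesssim t^{-1/2}$ for every unit vector $a\perp V$.*

**Proof.** *Step 1: condition on one coordinate.* Let $u\sim\nu_0$ and fix $j$. A prime on a vector deletes coordinate $j$. Let $\Psi_j,\mu_j$ be the functions of Section 3 for the subspace $V\cap e_j^\perp\subset\mathbb R^{t-1}$. The vector $a=(Pe_j)'/\sqrt\alpha$ is orthogonal to this subspace, and $|a|^2=1-\alpha$. Writing $u_j=\sqrt\alpha z$, we have
$$e^{-\Psi(w)}=\int\exp\big(-\phi(\sqrt\alpha z+w_j)-\Psi_j(za+w')\big)\,dz.\tag{4}$$
Put $h_j=\partial_a\mu_j(0)$, $\varepsilon_j=\|h_j\|_\infty$ and $\eta_j=\|h_j\|_4^4$. By the last assertion of Lemma 2, $\eta_j\lesssim\varepsilon_j^2\lesssim\alpha$. With $s_j=\nabla^2\Psi_j(0)a$, Lemma 2 and parity give
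$$\Psi_j(za)-\Psi_j(0)=\tfrac12\lambda_jz^2+O(\eta_je^{C|z|}),\tag{5}$$
$$\mathbb E[u'\mid z]=zh_j+O(\varepsilon_j^2e^{C|z|}),\qquad\mathbb E[\phi'(u')\mid z]=zs_j+O(\varepsilon_j^2e^{C|z|}).\tag{6}$$
Here $\frac12\le\lambda_j\le C$, and the left side of (5) is at least $z^2/4$.

Let $\mathbb E_\lambda$ refer to the density proportional to $\exp(-\phi(\sqrt\alpha z)-\lambda z^2/2)$. By (5),
$$\mathbb EF(z)=\mathbb E_{\lambda_j}F+O(\eta_j)\qquad\text{whenever }|F(z)|\lesssim1+z^4.\tag{7}$$

*Step 2: the $\lambda_j$ are nearly equal.* Define
$$\gamma(\lambda)=\mathbb E_\lambda z^2,\qquad\beta(\lambda)=\alpha^{-1/2}\,\mathbb E_\lambda[z\phi'(\sqrt\alpha z)].$$
Both equal $1/\lambda+O(\alpha)$ in $C^2[\frac12,C]$. Let $\lambda_*$ solve $\beta(\lambda_*)=1$. Put
$$\delta_j=\lambda_j-\lambda_*,\qquad\bar c=1/\gamma(\lambda_*),\qquad c_j=\frac{\mathbb E\,u_j\phi'(u_j)}{\mathbb Eu_j^2},\qquad\Delta=\mathbb Euu^\top-P/\bar c .$$
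Let $d_j$ be the norm of row $j$ of $\Delta$, and let $d=\|\Delta\|_F$.

Since $\phi'(b)=b+O(|b|^3)$, (7) gives
$$c_j=(\beta/\gamma)(\lambda_j)+O(\alpha\eta_j),\qquad\Delta_{jj}=\alpha\big(\gamma(\lambda_j)-\gamma(\lambda_*)+O(\eta_j)\big).$$
As $(\beta/\gamma)'=O(\alpha)$ and $-\gamma'\asymp1$, it follows that $|c_j-\bar c|+\alpha|\delta_j|\lesssim d_j+\alpha\eta_j$. Set $\vartheta^2=\alpha^3\sum_j\varepsilon_j^4$. Then
$$\sum_j(c_j-\bar c)^2+\alpha^2\sum_j\delta_j^2\lesssim d^2+\vartheta^2/\alpha.\tag{8}$$

Put $\psi(b)=\phi'(b)-\bar cb$ and $\Xi=\mathbb E\,\psi(u)u^\top$. Write $\psi(u_j)=g_j+(c_j-\bar c)u_j$. The variable $g_j$ is uncorrelated with $z$, and $|g_j|\lesssim\alpha^{3/2}(1+|z|^3)$. By (6), both $\mathbb E\,g_ju$ and $\mathbb E\,g_j\psi(u')$ are $O(\alpha^{3/2}\varepsilon_j^2)$. By (F2) and Cauchy–Schwarz, both $\mathbb E\,u_ju$ and $\mathbb E\,u_j\psi(u)$ are $O(\sqrt\alpha)$. With (8), this gives
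$$\|\Xi\|_F+\big\|\text{off-diagonal part of }\mathbb E\,\psi(u)\psi(u)^\top\big\|_F\lesssim\vartheta+\sqrt\alpha\,d.\tag{9}$$
Integration by parts on $V$ gives
$$P\,\mathbb E\,\phi'(u)u^\top=P,\tag{10}$$
that is, $\bar c\Delta=-P\Xi$. Hence $d\lesssim\vartheta+\sqrt\alpha d$, and so $d\lesssim\vartheta$.

By (6), $\mathbb E\,u_ju'=\sqrt\alpha\big((\mathbb Ez^2)h_j+O(\varepsilon_j^2)\big)$. Since $\varepsilon_j^2\lesssim\sqrt\alpha\|h_j\|_p$, we get $\sqrt\alpha\|h_j\|_p\lesssim\|\mathbb E\,u_ju'\|_p$ for $p=4,\infty$. The entries of $\Delta$ are $O(\alpha)$. Taking fourth powers and summing over $j$ therefore gives
$$\alpha^2\sum_j\eta_j\lesssim S+\alpha^2d^2,\qquad\vartheta^2/\alpha\lesssim S_*+\alpha^2d^2.$$
Together with $d\lesssim\vartheta$ and (8), these yield
$$\vartheta^2\lesssim\alpha S_*,\qquad\alpha^2\sum_j(\eta_j+\delta_j^2)\lesssim S.\tag{11}$$

*Step 3: part (a).* The trace of (10) says $\sum_j(\beta(\lambda_j)+O(\eta_j))=t$. Taylor expansion at $\lambda_*$ gives $|\sum_j\delta_j|\lesssim\sum_j(\delta_j^2+\eta_j)$. Let $F(b)=\phi(b)-b^2/2$, which is $O(b^4)$. By (7), another Taylor expansion and (11),
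$$\sum_j\mathbb EF(u_j)=t\,\mathbb E_{\lambda_*}F(\sqrt\alpha z)+O(S).$$
So far we have used only admissibility. Thus this estimate holds, with the same $F$, for the measures defined by $b^2/2+\tau F(b)$, uniformly in $\tau\in[0,1]$. Its left side is then $-\frac d{d\tau}\log M_A$, and its main term depends only on $k,t,\tau$. Integrate from $\tau=0$, where $M_A=(2\pi)^{k/2}$.

*Step 4: part (b).* On $[-1,1]$ we have $\phi''-\phi'^2=1$. So (1) gives $\Sigma_{jj}=1+O(t^{-100})$, which is the first claim. Since $\Sigma=Q\Sigma Q$ and $Qu=0$,
$$\Sigma=Q\big(\mathbb E\operatorname{diag}\phi''(u)-\mathbb E\,\psi(u)\psi(u)^\top\big)Q .$$
By (9), $Y$ is within $O(\vartheta)$ of $\operatorname{span}\{q_jq_j^\top\}$. Its projection onto this span is $O(t^{-99})$, because $\langle Y,q_jq_j^\top\rangle=Y_{jj}$ and the Gram matrix $(Q_{jl}^2)$ is at least $\frac12I$. Now use (11).

*Step 5: part (c).* Here $\vartheta^2\lesssim\alpha/t$. For $a\perp V$ we have $\partial_a\mu(0)=a-\Xi^\top a$, which proves the second claim.

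Let $G_j(w)$ be the mean of $\psi(X_j)$ under $\nu_w$. Then $\nabla\Psi(w)=\bar cQw+QG(w)$, so
$$T=\sum_jq_j\otimes Q^{\otimes3}\nabla^3G_j(0).\tag{12}$$
Return to the vector $a$ of Step 1. By (4), $G_j(w)$ is the mean of $\psi(\sqrt\alpha z+w_j)$ under the density proportional to $e^{-K}$, where
$$K(z,w)=\phi(\sqrt\alpha z+w_j)+\Psi_j(za+w')-\Psi_j(w').$$
For $r=1,2,3$, assertion 3 of Lemma 2 gives
$$\nabla_w^rK(z,0)=\phi^{(r)}(\sqrt\alpha z)e_j^{\otimes r}+z\,\partial_a\nabla^r\Psi_j(0)+O(\varepsilon_je^{C|z|}).$$

The middle term vanishes for $r=2$ by parity. For $r=3$ it is $z$ times a fixed tensor of norm $O(1)$. For $r=1$ it is $zs_j$. Put $p_j=d_j+|\Xi e_j|$, so that $\sum p_j^2\lesssim\vartheta^2$. Comparing (6) with $\mathbb E\,\phi'(u)u^\top=P+\bar c\Delta+\Xi$ gives
$$s_j=a/\mathbb Ez^2+O(\varepsilon_j^2+p_j/\sqrt\alpha).$$
Moreover $Qa=-\sqrt\alpha\,q_j$, when $a$ is given $j$th coordinate zero.

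Thus, apart from the middle term for $r=3$, the tensor $Q^{\otimes r}\nabla_w^rK(z,0)$ is a scalar of size $O(1+|z|)$ times $q_j^{\otimes r}$, plus an error $O((\varepsilon_j+p_j/\sqrt\alpha)e^{C|z|})$.

The tensor $\nabla^3G_j(0)$ is a bounded sum of joint cumulants of $\psi^{(r_0)}(\sqrt\alpha z)e_j^{\otimes r_0}$ with tensors $-\nabla_w^{r_i}K$, where $\sum_{i\ge0}r_i=3$. Any term containing one of the errors has $r_0\le2$, and then $|\psi^{(r_0)}(\sqrt\alpha z)|\lesssim\sqrt\alpha(1+|z|)$. Such terms total $O(\sqrt\alpha\varepsilon_j+p_j)$. The middle term for $r=3$ contributes $O(|\mathbb E\,z\psi(u_j)|)=O(\sqrt\alpha|c_j-\bar c|)$. All other terms are multiples of $q_j^{\otimes3}$.

By (12), the squared distance in (c) is therefore at most a constant times
$$\sum_j\big(\alpha\varepsilon_j^2+p_j^2+\alpha(c_j-\bar c)^2\big)\lesssim\alpha\sqrt{t\vartheta^2/\alpha^3}+\vartheta^2\lesssim1.\qquad∎$$

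## 5. Dominating the rest of the integral

Let $x$ be uniform on $\{\pm1\}^t$ and put $Z(A)=\mathbb P(Ax=0)$. The entries of $Ax$ are even. They are also congruent to one another modulo 4, since two rows differ in $t/2$ places. So $e^{i\langle\theta,Ax\rangle}$ is periodic under $\frac\pi2\{p\in\mathbb Z^k:\sum p_i\text{ even}\}$. A fundamental domain $\mathcal D$ consists of the cube $[-\frac\pi4,\frac\pi4)^k$ and its translate by $\frac\pi2e_1$. Fourier inversion gives, for any $F$,
$$\mathbb E[F(x);Ax=0]=\omega_k\int_{A^\top\mathcal D}\mathbb E\big[F(x)e^{i\langle u,x\rangle}\big]du,\qquad\omega_k=\tfrac12(2/\pi)^kt^{-k/2}.\tag{13}$$

Fix a smooth, positive, even, $\pi$-periodic function $f\ge|\cos|$ such that $f=\cos$ on $[-1,1]$, $f\le\cos1$ on $[1,\pi/2]$, and $f>\cos$ on $[1.2,\pi/2]$. Fix a smooth, odd, $\pi$-periodic function $g$ equal to $\tan$ on $[-1.2,1.2]$.

A *tilt* $m$ assigns weights $|m_{jl}|\le c_1$ to a set of disjoint pairs of columns, where $c_1$ is a small constant. With sums and products over these pairs, put
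$$\chi_m(x)=\prod(1+m_{jl}x_jx_l),\qquad\Omega_m(u)=\sum m_{jl}\,g(u_j)g(u_l),$$
$$I_m=\int_{A^\top\mathcal D}e^{-\Omega_m(u)}\prod_{j=1}^tf(u_j)\,du,\qquad M_m=\int_Ve^{-\Phi-\Omega_m}.$$
Thus $M_0=M_A$. For small $c_1$ we have $\|\nabla^2\Omega_m\|\le\frac14$ and $M_m\ge c^k$, and the integrand of $I_m$ is at most $e^{-c|\sin u|^2}$.

For real $a,b,v$ and a real weight $|m|\le c_1$,
$$|\cosh(v+ia)|\le e^{Cv^2}f(a),\qquad|\cos a\cos b-m\sin a\sin b|\le f(a)f(b)e^{-mg(a)g(b)}.$$
The first inequality follows from $|\cosh(v+ia)|^2=\cos^2a+\sinh^2v$. The second follows from $1-s\le e^{-s}$ when $a$ and $b$ are within $1.2$ of $\pi\mathbb Z$, and from the gap between $f$ and $|\cos|$ otherwise. Hence (13) gives
$$\mathbb E[e^{\langle v,x\rangle};Ax=0]\le\omega_ke^{C|v|^2}I_0,\qquad\mathbb E[\chi_m(x);Ax=0]\le\omega_kI_m.\tag{14}$$
The function $\Omega_m$ is $C|m|$-Lipschitz. Under $\nu_0$, (1) gives $-\mathbb E\,g(u_j)g(u_l)=\Sigma_{jl}+O(t^{-100})$ for $j\ne l$. So (F2) gives
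$$M_m\le M_A\exp\Big(\sum m_{jl}\Sigma_{jl}+C|m|^2+t^{-90}\Big).\tag{15}$$

Fix a small constant $\eta$, and then a constant $\zeta\le\eta^2$ that is small in terms of $\eta$. Put $r=\sqrt\zeta/10$ and $\delta=r/100$. Call $\theta$ *low* if $|\sin A^\top\theta|\le\delta\sqrt t$.

**Definition.** $A$ is *$L$-regular* if there is a subspace $E\subset\mathbb R^k$ of codimension at most $L$ such that:

* **(R0)** Every coordinate of every low $\theta\in\mathbb R^k$ is within $r$ of $\frac\pi2\mathbb Z$.
* **(R1)** If $u\in A^\top E$ and $J$ is a set of at most $\zeta t$ coordinates, then $|u_J|\le\eta|u|$.
* **(R2)** If $\theta\in E$, $\|\theta\|_\infty\le2r$ and $|\sin A^\top\theta|\le2\delta\sqrt t$, then $|\theta|\le r$.

This property is preserved by deleting rows.

**Lemma 4.** *Let $A$ be $L$-regular. If $L\ge1$, then $I_m\le t^{2L}M_m$. If $L=0$, then $I_m\le(1+t^{-200})M_m$.*

**Proof.** Points that are not low contribute at most $\omega_k^{-1}e^{-c\delta^2t}\le t^{-300}M_m$.

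Consider one of the two cubes of $\mathcal D$ and a low point $\theta_0$ in it. By (R0) and (R2), all low points of this cube in $\theta_0+E$ lie within distance $r$ of $\theta_0$. Their images therefore lie in the ball
$$\mathcal B=\{A^\top(\theta_0+\theta):\theta\in E,\ |\theta|\le r\}.$$
On $\mathcal B$ we have $|\sin u|\le(\delta+r)\sqrt t$. So at most $\zeta t$ coordinates are farther than 1 from $\pi\mathbb Z$. At all other coordinates $(-\log f)''\ge1$. By (R1), minus the logarithm of the integrand has Hessian at least $1-C\eta^2-\frac14\ge\frac12$ along $\mathcal B$. By (1), all but a fraction $t^{-300}$ of the integral over $\mathcal B$ comes from a box $\|u-\bar u\|_\infty\le0.1$.

If $\bar u_j$ is within $0.9$ of a multiple of $\pi$, let $w_j$ be that multiple. Then, on the box, $f(u_j)=e^{-\phi(u_j-w_j)}$ and $g(u_j)=g(u_j-w_j)$. Otherwise let $w_j=\bar u_j$. Then $f(u_j)\le\cos0.8$ and $e^{-\phi(u_j-w_j)}\ge\cos0.1$, and this gap absorbs the change $O(c_1)$ in the term of $\Omega_m$ containing $j$.

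So on the box the integrand is at most $e^{-(\Phi+\Omega_m)(u-w)}$. The function $\Phi+\Omega_m$ is even and convex. By (F1), the integral of $e^{-\Phi-\Omega_m}$ over a translate of $A^\top E$ is largest for the zero translate. The integral over $\mathcal B$ is thus at most
$$(1+2t^{-300})\int_{A^\top E}e^{-\Phi-\Omega_m}\le(1+2t^{-300})\,C^LM_m .$$
The last inequality holds because minus the logarithm of the marginal on $V\ominus A^\top E$ is even and has Hessian at most $C$.

The relevant translates of $A^\top E$ are indexed by a set of volume at most $(Ct)^L$. This proves the case $L\ge1$.

For $L=0$ it remains to show that the second cube has no low point. Suppose $\frac\pi2e_1+\theta$ is one. Then $\|\theta\|_\infty\le r$ by (R0), and (R2) applied to $2\theta$ gives $|\theta|\le r/2$. Hence $|\cos A^\top\theta|^2\ge t-r^2t$, which contradicts lowness. ∎

**Corollary 5.** *If $A$ is 0-regular, then $Z(A)=(1+O(t^{-100}))\,\omega_kM_A$. Let $y$ be a uniform sign vector in $\ker A$. For $p=2,4,6,8$, its $p$th cumulant tensor is $(-1)^{p/2+1}\nabla^p\Psi(0)+O(t^{-90})$. Its odd cumulants vanish.*

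**Proof.** The box $\{u\in V:\|u\|_\infty\le\frac12\}$ lies in $A^\top\mathcal D$, because $\theta=Au/t$. On it, $\prod\cos u_j=e^{-\Phi(u)}$. By (1) and Lemma 4, the part of $I_0$ outside the box is $O(t^{-200}M_A)$.

Apply (13) to monomials of degree at most 8. The integrands are derivatives of $\prod\cos u_j$, and are bounded by $C\prod f(u_j)$. By (1) and Cauchy–Schwarz, the corresponding derivatives of $e^{-\Phi}$ have integral $O(t^{-100}M_A)$ outside the box. So the derivatives at 0 of $\mathbb Ee^{i\langle w,y\rangle}$ and of $e^{\Psi(0)-\Psi(w)}$ agree, up to order 8, within $O(t^{-100})$. Odd cumulants vanish by symmetry. ∎

We record one more fact. Suppose $\mathbb Ee^{\langle v,y\rangle}\le Ke^{C|v|^2}$ for all $v$, with $C$ as in (14). Averaging over a Gaussian $v$ gives
$$\mathbb E\exp(c_2\,y^\top By)\le K\,2^{\operatorname{tr}B}\qquad(0\preceq B\preceq I),\tag{16}$$
where $c_2>0$ does not depend on $\eta$ or $\zeta$.

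## 6. Almost every matrix is good

Call a partial Hadamard matrix *good* if it is flat and 0-regular.

**Proposition 6.** *Let $1\le n\le c_0t/\log t$. Then $N_{n,t}>0$. With probability at least $1-t^{-10}$, every initial segment of rows of a uniform $n\times t$ partial Hadamard matrix is good.*

**Proof.** We use induction on $n$. A single row is good, directly from the definitions. Let $n=k+1\ge2$, and in this proof put $\alpha=n/t$. Let $z_k$ be the average of $Z(A)$ over partial Hadamard matrices with $k$ rows. By induction, Corollary 5 and Proposition 3(a),
$$z_k\ge c\,\omega_ke^{\mathfrak m_k},\qquad z_k\ge t^{-k}.\tag{17}$$
In particular $N_{n,t}>0$.

Let $H$ be uniform, with rows $y_1,\dots,y_n$. The matrix $A$ obtained by deleting a given row has density $Z(A)/z_k$ with respect to the uniform law. Therefore
$$\mathbb P(Z(A)<t^{-20}z_k)\le t^{-20}.\tag{18}$$

*Step 1: property (R0).* Take a grid of mesh $t^{-2}$ in $[0,\pi)^n$. It has at most $t^{3n}$ points. If (R0) fails, then some grid point $\theta$ and index $i$ satisfy $|\sin H^\top\theta|\le2\delta\sqrt t$ and $|\sin2\theta_i|\ge r/2$.

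Fix $\theta$, $i$ and all rows other than $y_i$. For each $j$, one of the two values of $y_{ij}$ gives $|\sin(H^\top\theta)_j|\ge r/4$. This value must be taken for fewer than $t/4$ indices $j$. For an unconstrained uniform row, that has probability at most $e^{-t/8}$. So (R0) fails with probability at most $nt^{3n}e^{-t/8}/z_k\le t^{-20}$.

*Step 2: an energy that controls regularity.* A *test* is a pair $(i,v)$, where $0\le i<n$ and $v$ is one of the following:

* a member of a fixed $\frac12$-net of the unit sphere of $\mathbb R^J$, for some set $J$ of $\lfloor\zeta t\rfloor$ coordinates;
* the vector $\sin(2\sum_{l\le i}\theta_ly_l)$ for a grid point $\theta$, normalized if it is nonzero.

Tests have deterministic labels, and the vector $v$ depends only on the label and the first $i$ rows. Put $\eta_1=\eta^2/16$. For small $\zeta$ and $c_0$, there are at most $\exp(c_2\eta_1t/8)$ labels.

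For a set $\mathcal T$ of tests, let $\Pi_l$ project onto the span of those $v$ for which $(i,v)\in\mathcal T$ and $i<l$. Put
$$\mathcal E(\mathcal T)=\frac1t\sum_l|\Pi_ly_l|^2 .$$
Choose $\mathcal T$ to maximize $\mathcal E(\mathcal T)-\eta_1|\mathcal T|$, and write $\mathcal E(H)=\mathcal E(\mathcal T)$. Then $\mathcal E(H)\ge\eta_1|\mathcal T|$. In particular, either $\mathcal E(H)=0$ or $\mathcal E(H)\ge\eta_1$.

**Claim.** *If $H$ satisfies (R0), then it is $\lfloor\mathcal E(H)/\eta_1\rfloor$-regular.*

Consider the maps $B_i:\theta_{>i}\mapsto t^{-1/2}\sum_{l>i}\theta_l\Pi_ly_l$ in the order $i=n-1,\dots,0$. Restrict each to the vectors that satisfy the constraints imposed so far. While the restriction has a singular value above $\sqrt{\eta_1}$, impose orthogonality to its top right singular vector.

Each constraint lowers the squared Frobenius norm by more than $\eta_1$. The new coordinates raise it by $\mathcal E(H)$ in total. So the resulting subspace $E$ has codimension at most $\mathcal E(H)/\eta_1$. Constraints imposed up to stage $i$ involve only coordinates beyond $i$. Hence $|B_i\theta_{>i}|\le\sqrt{\eta_1}\,|\theta_{>i}|$ for all $\theta\in E$ and all $i$.

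By maximality of $\mathcal T$, every test $(i,v)$ satisfies $\sum_{l>i}\langle y_l,(I-\Pi_l)v\rangle^2\le\eta_1t$. Splitting $v=\Pi_lv+(I-\Pi_l)v$ gives
$$|\langle u,v\rangle|\le\tfrac\eta2|u|\qquad\text{for }u=\sum_{l>i}\theta_ly_l,\quad\theta\in E.\tag{19}$$
The tests of the first kind now give $|u_J|\le\eta|u|$ whenever $|J|\le\zeta t$. The case $i=0$ is (R1).

Suppose $\theta$ violates (R2). Choose $i$ with $r<|\theta_{>i}|\le3r$, and let $u$ be as in (19). At most $9r^2t\le\zeta t$ coordinates of $u$ exceed 1 in absolute value. Hence
$$\langle u,\sin2u\rangle\ge(0.9-2\eta^2)|u|^2 .$$
On the other hand, $|\sin2a+\sin2b|\le2|\sin(a+b)|$. So $\sin2u$ is within $5\delta\sqrt t\le|u|/20$ of a multiple of a test vector of the second kind with index $i$. This multiple has norm at most $3|u|$. By (19), $\langle u,\sin2u\rangle\le(\frac32\eta+\frac1{20})|u|^2$, a contradiction. The claim follows.

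*Step 3: an energy that controls flatness.* Write $P_{jl}(H)=\alpha\rho_{jl}$, so that $\rho_{jl}=\frac1n\sum_iy_{ij}y_{il}$. Call a pair of columns *heavy* if $|P_{jl}(H)|>t^{-1/2}$. Let $\mathcal M(H)$ be the maximum of $\sum\rho_{jl}^2$ over matchings of heavy pairs.

Select a matching greedily, largest entry first. Every heavy pair meets a selected pair whose entry is at least as large. Since $\sum_lP_{jl}^2=\alpha$, we get $\sum_{\rm heavy}P_{jl}^4\lesssim\alpha^3\mathcal M(H)$. Deleting a row changes each $P_{jl}$ by $1/t$. So the resulting matrix $A$ satisfies
$$S(A)\lesssim1+\alpha^3\mathcal M(H),\qquad S_*(A)\lesssim1/t+\alpha^3\mathcal M(H).\tag{20}$$

Put $W(H)=\max(\mathcal E(H),\alpha\mathcal M(H))$. Always $W\le t$, and $W\le t^{-2}$ implies $W=0$.

*Step 4: resampling halves $W$.* Start from a uniform $H_0$. Obtain $H_{s+1}$ from $H_s$ by deleting the first row and appending a uniform sign vector orthogonal to the remaining rows. Every $H_s$ is uniform.

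Call $H_s$ *$w$-controlled* if it satisfies (R0), $W(H_s)\le w$, and the matrix $A$ of its last $k$ rows has $Z(A)\ge t^{-20}z_k$. In that case the next row $y$ satisfies, conditionally on the past,
$$\mathbb Ee^{\langle v,y\rangle}\le e^{D+C|v|^2},\qquad\mathbb E\chi_m(y)\le\exp\Big(D+\sum m_{jl}\Sigma_{jl}(A)+C|m|^2\Big),\tag{21}$$
where $D=Cw\log t+t^{-50}$.

Indeed, if $w<\eta_1$, then $A$ is 0-regular by the claim, and (21) follows from (14), (15), Lemma 4 and Corollary 5. If $w\ge\eta_1$, then Lemma 4 loses a factor at most $t^{2w/\eta_1}$. In addition, Proposition 3(a), (17) and (20) give $\omega_kM_A/Z(A)\le t^{20}e^{C(1+w)}$. So (21) holds in this case too.

We show that, for $s\ge n$ and $w>0$,
$$\mathbb P\big(H_{s-n},\dots,H_{s-1}\text{ are $w$-controlled and }W(H_s)>w/2\big)\le t^{-30}.\tag{22}$$
The rows $y_1,\dots,y_n$ of $H_s$ are generated in order from these $n$ predecessors. We may therefore multiply the conditional bounds (21), stopping if a predecessor is not controlled.

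Suppose first that $\mathcal E(H_s)>w/2$. Then some nonempty set $\mathcal T$ has $\mathcal E(\mathcal T)\ge w/4+\eta_1|\mathcal T|/2$. For a fixed set of labels, $\Pi_l$ is determined before $y_l$ is drawn. By (16), (21) and Markov's inequality, the probability for this set is at most
$$\exp\big(nD+n|\mathcal T|-c_2t(w/4+\eta_1|\mathcal T|/2)\big)\le\exp(-c_2\eta_1t|\mathcal T|/4).$$
Summing over the sets $\mathcal T$ gives $e^{-ct}$.

Suppose next that $\alpha\mathcal M(H_s)>w/2$. A witness consists of $p\ge1$ disjoint pairs and the vector $\rho$ of their values in $H_s$, with
$$|\rho|^2>w/(2\alpha),\qquad\alpha^2|\rho|^2\ge p/t .$$
There are at most $t^{3p}$ possible witnesses with $p$ pairs. Fix one, and take $m=c_3\rho$ for a small constant $c_3$.

Each controlled predecessor has $\mathcal M\le2|\rho|^2$. For its matrix $A$, the sum of $P_{jl}^2$ over our pairs is therefore $O(\alpha^2|\rho|^2)$. So is $\|Y\|_F^2$, by (20) and Proposition 3(b). Thus $|\sum m_{jl}\Sigma_{jl}|\lesssim c_3\alpha|\rho|^2$. Also $D\le Cc_0|\rho|^2+t^{-50}$. Hence (21) gives $\mathbb E\chi_m(y)\le\exp(c_3|\rho|^2/4)$.

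If the witness occurs, then $\log(1+b)\ge b-b^2$ gives $\prod_l\chi_m(y_l)\ge\exp(c_3n|\rho|^2/2)$. Its probability is therefore at most
$$\exp(-c_3n|\rho|^2/4)\le\exp(-c_3p/(4\alpha))\le t^{-40p}.$$
Summing over witnesses proves (22).

*Step 5: conclusion.* Put $p_*=\lceil3\log_2t\rceil$ and run the chain until $s_*=(p_*+1)n\le t$. Use Step 1, (18), and (22) with $w=t2^{-p}$. Outside an event of probability $O(t^{-19})$, induction on $p\le p_*$ shows that $H_s$ is $t2^{-p}$-controlled for all $pn\le s\le s_*$.

So $H_{s_*}$ and its $n$ predecessors have $W=0$ and are good. All initial segments of $H_{s_*}$ are then 0-regular.

It remains to show that they are flat. On the same event, Corollary 5, Proposition 3(b) and (20) show that each $y_{ij}y_{il}$, $j\ne l$, has conditional mean $O(t^{-1/2})$. Over any initial segment these means sum to at most $\sqrt t/2$ in absolute value. By Azuma's inequality, all the centred sums are at most $\sqrt t/2$ in absolute value, except with probability $2nt^2e^{-t/(32n)}\le t^{-20}$. So all initial segments are flat. ∎

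## 7. Proof of Theorem 1

For a partial Hadamard matrix $A$ with $k$ rows, put
$$\xi(A)=\log\frac{M_A}{(2\pi)^{k/2}R_k}.$$
Always $\xi=O(t)$. For good $A$, Corollary 5 gives
$$Z(A)=(1+O(t^{-100}))\,\hat z_k\,e^{\xi(A)},\qquad\hat z_k=2^{2k-1}(2\pi t)^{-k/2}R_k.\tag{23}$$
Note that $\widehat N_{n,t}=2^{nt}\prod_{k=1}^{n-1}\hat z_k$.

For $k=1$,
$$M_A=\int e^{-t\phi(z/\sqrt t)}dz=\sqrt{2\pi}\Big(1-\frac1{4t}+O(t^{-2})\Big),$$
and $R_1=1-\frac1{4t}+O(t^{-2})$. So $\xi=O(t^{-2})$ for a single row. Stirling's formula also gives
$$\log\frac{R_{k+1}}{R_k}=-\frac12\log\sigma-\frac{3\sigma}{4t}+\frac{\sigma^2}{2t}+O(t^{-2}).\tag{24}$$

**Lemma 7.** *Let $A$ be good with $k<n$ rows, and let $y$ be a uniform sign vector in $\ker A$. Put $\iota=\xi(A,y)-\xi(A)$, where $(A,y)$ is $A$ with the row $y$ appended. Then $\mathbb E\iota=O(t^{-2})$, and $\mathbb Ee^{s\iota}\le e^{Cn/t^2}$ for $0\le s\le n$.*

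**Proof.** Put $a=y/\sqrt t$. The row space of $(A,y)$ is $V\oplus\mathbb Ra$, so
$$M_{(A,y)}/M_A=\int e^{\Psi(0)-\Psi(za)}dz .$$
By Proposition 3(c), Lemma 2 applies with $\varepsilon\lesssim t^{-1/2}$. Put $\beta=y^\top Yy/t$ and $\tau=\langle T,y^{\otimes4}\rangle/t^2$. Then $\tau=O(1/t)$ and
$$\frac{z^2}2\le\Psi(za)-\Psi(0)=\frac{(\sigma+\beta)z^2}2+\frac{\tau z^4}{24}+O(t^{-2}e^{C|z|}).$$
Integrating gives
$$\log\frac{M_{(A,y)}}{M_A}=\frac12\log\frac{2\pi}\sigma-\frac\beta{2\sigma}-\frac\tau{8\sigma^2}+O(\beta^2+t^{-2}).\tag{25}$$

We compute the moments of $\beta$ and $\tau$ from Corollary 5. We omit its errors, which stay below $t^{-50}$. The second and fourth cumulants of $y$ are $\Sigma$ and $-T$. Since $y_j^2=1$,
$$T_{jjlm}=2\Sigma_{jl}\Sigma_{jm}.\tag{26}$$

*The tensor $T$.* Write $T=T_0+T_1$, where $T_0=\sum d_jq_j^{\otimes4}$ is the orthogonal projection onto the span in Proposition 3(c). Thus $\|T_1\|_F\lesssim1$. By (26), $\langle T,q_j^{\otimes4}\rangle=T_{jjjj}=2$. The Gram matrix $(Q_{jl}^4)$ has diagonal entries $\sigma^{-4}$ and off-diagonal row sums at most $1/t$. Hence $d_j=2\sigma^4+O(1/t)$ and
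$$\|T\|_F^2=4\sigma^4t+O(1).$$
Viewed as an operator on matrices, $T$ has norm $O(1)$, since $\|(Q_{jl}^2)\|\le1$ and $\|T_1\|_F\lesssim1$. Write $T[\cdot,\cdot]$ for the associated bilinear form.

*Moments of $\beta$.* We have $\|Y\|_F^2\lesssim1/t$ and $\operatorname{tr}Y=O(t^{-99})$. Therefore
$$\mathbb E\beta=\frac{\operatorname{tr}(Y\Sigma)}t=O(t^{-2}),\qquad\operatorname{Var}\beta=\frac{2\operatorname{tr}(Y\Sigma Y\Sigma)-T[Y,Y]}{t^2}=O(t^{-3}).$$

*The mean of $\tau$.* By (26), $T[Q,\cdot]=2\Sigma^2$. So $T[Q,Q]=2\sigma t+O(1)$ and $T[Q,Y]=O(1)$. Hence
$$t^2\,\mathbb E\tau=3T[\Sigma,\Sigma]-\|T\|_F^2=(6\sigma^3-4\sigma^4)t+O(1).$$
Substituting into (25) and comparing with (24) gives $\mathbb E\iota=O(t^{-2})$.

*The variance of $\tau$.* The quantity $\langle T_0,y^{\otimes4}\rangle=\sum d_j$ is constant. The variance of $\langle T_1,y^{\otimes4}\rangle$ is a sum of contractions of $T_1\otimes T_1$ with cumulant tensors. The sum runs over partitions of the $4+4$ indices into even blocks, at least one of which meets both halves.

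Each cumulant tensor has Frobenius norm $O(\sqrt t)$, by assertion 3 of Lemma 2. So a partition with at most two blocks contributes $O(t)$.

In any other partition, the blocks meeting both halves split as $1+1$, $1+3$ or $2+2$. They act between the halves as operators of norm $O(1)$, by Lemma 2 and the bound on $T$ above. At most two blocks remain, so the contribution is again $O(t)$. Thus $\operatorname{Var}\tau=O(t^{-3})$. Since $\beta=O(1)$, (25) gives $\mathbb E\iota^2=O(t^{-3})$.

*The exponential moment.* Let $\Lambda=y^\top(Y^2)^{1/2}y$. By (24) and (25), $s|\iota|\le C(n/t)(1+\Lambda)$. The matrix $(Y^2)^{1/2}$ has norm $O(t^{-1/2})$ and trace $O(1)$. So (14), Lemma 4, Corollary 5 and (16) give $\mathbb Ee^{c\sqrt t\Lambda}\le e^{C\sqrt t}$.

For a large constant $C'$, it follows that $\mathbb E[e^{s|\iota|};\Lambda>C']\le t^{-10}$. On the complementary event $s\iota=O(1)$. Therefore
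$$\mathbb Ee^{s\iota}\le1+s\,\mathbb E\iota+Cs^2\,\mathbb E\iota^2+O(t^{-10})\le1+Cn/t^2.\qquad∎$$

**Upper bound.** Let $G_k(s)$ be the sum of $e^{s\xi(A)}$ over the $k$-row partial Hadamard matrices all of whose initial segments are good. By (23) and Lemma 7, for $0\le s\le n$,
$$G_{k+1}(s)\le2^t\hat z_k\,e^{Cn/t^2}G_k(s+1).$$
Also $G_1(n-1)\le2^te^{Cn/t^2}$. Hence $G_n(0)\le\widehat N_{n,t}\,e^{Cn^2/t^2}$. By Proposition 6, $N_{n,t}\le(1+2t^{-10})G_n(0)$.

**Lower bound.** Let $\bar\xi_k$ be the average of $\xi$ over all $k$-row partial Hadamard matrices. Take a uniform matrix with $k+1$ rows, and condition on its first $k$ rows forming a good matrix $A$.

By (23), the law of $A$ is the uniform law on good matrices reweighted by $(1+O(t^{-100}))e^{\xi(A)}$. Reweighting by $e^\xi$ cannot decrease the mean of $\xi$. By Proposition 6 and $\xi=O(t)$, conditioning on goodness changes the means involved by $O(t^{-9})$. Lemma 7 therefore gives
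$$\bar\xi_{k+1}\ge\bar\xi_k-C/t^2.$$
So $\bar\xi_k\ge-Ck/t^2$. By (23), Proposition 6 and Jensen's inequality, $z_k\ge\hat z_ke^{-Ck/t^2}$. Finally,
$$N_{n,t}=2^{nt}\prod_{k=1}^{n-1}z_k\ge\widehat N_{n,t}\,e^{-Cn^2/t^2}.$$
This completes the proof of Theorem 1. ∎

The theorem does not determine the best constant $c_0$. It also gives no asymptotic count beyond the order $t/\log t$, where a different formula is needed.

## References

1. D. Davis, *Counting partial Hadamard matrices in the cubic regime*, arXiv:2603.30013 (2026).
2. W. de Launey and D. A. Levin, *A Fourier-analytic approach to counting partial Hadamard matrices*, Cryptogr. Commun. 2 (2010), 307–334.
3. A. Ferber, V. Jain and Y. Zhao, *On the number of Hadamard matrices via anti-concentration*, arXiv:1808.07222.
4. C. D. Godsil and B. D. McKay, *Asymptotic enumeration of Latin rectangles*, J. Combin. Theory Ser. B 48 (1990), 19–44.
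5. M. Ledoux, *The Concentration of Measure Phenomenon*, Amer. Math. Soc., 2001.
6. E. Li, *The Godsil–McKay asymptotic for Latin rectangles in the sublinear range of Erdős Problem 725*, arXiv:2608.01671 (2026).
7. M. Panov and V. Spokoiny, *Finite sample Bernstein–von Mises theorem for semiparametric problems*, arXiv:1310.7796.
8. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206 (1986), 167–241.
9. A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.
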